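\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Go}{\Gamma_{out}}
\newcommand{\Ov}{\overline{\Omega}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\Delta_{\Omega}}

\begin{document}

\title[Crowd motion with a $BV$ velocity field]{Well-posedness of a macroscopic crowd motion model with a velocity field of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
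We study the evacuation model of Maury, Roudneff-Chupin and Santambrogio, in which a density $\rho\le1$ is advected by the projection of a desired velocity $\UU$ onto the cone of admissible velocities. Solutions exist in every bounded Lipschitz domain, with or without an exit, for $\UU\in L^2$. If moreover $\UU\in L^1_tBV_x$, we prove that the evolution is an $L^1$ contraction. The solution is then unique, and the whole discrete scheme converges. No further assumption is made on the divergence of $\UU$ or on its direction at the boundary, and $BV$ cannot be replaced by $W^{s,1}$ with $s<1$. The result covers people who follow shortest paths in a piecewise smooth building with obstacles. The proof rests on a chain rule for the continuity equation with a $BV$ field, which involves at most two states at each point.
\end{abstract}

\maketitle

\section{Introduction}

Macroscopic descriptions of a crowd deal with congestion in one of two ways. Either people slow down when the density increases, or the density is forbidden to exceed a threshold. The second point of view was introduced by Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, as the continuous counterpart of a model of rigid discs (see \cite{San} for a survey). Given a desired velocity $\UU$ in a domain $\Omega$, their model reads
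\begin{equation}\label{model}
\partial_t\rho+\nabla\cdot(\rho\uu)=0,\qquad \uu=P_{C_\rho}\UU,\qquad \rho\le1,
\end{equation}
where $C_\rho$ is the cone of velocities which do not compress the saturated zone.

The main theorem of \cite{MRS} produces a solution as a limit of a minimizing movement scheme, when $\Omega$ is convex and $\UU=-\nabla D$ with $D$ $\lambda$-convex. Its authors note that $\lambda$-convexity is not needed for existence. They leave open the case of non-convex domains, with $D$ the geodesic distance to the exit, as well as uniqueness and stability. Existence was later extended to smooth non-gradient fields \cite{MRSV}, and to bounded fields when diffusion is added \cite{MS}.

Uniqueness has proved harder. Di Marino and M\'esz\'aros \cite{DM} obtained it in a convex domain without exit, under the condition $(\UU(x)-\UU(y))\cdot(x-y)\le\lambda|x-y|^2$. Smooth fields can also be treated by viscosity solutions \cite{AKY} or by duality \cite{Chu}. The closest result to ours is due to Igbida \cite{Igb}. He proves an $L^1$ contraction in $C^2$ domains for $\UU\in W^{1,2}(\Omega)$ with bounded divergence, tangent to the walls and outgoing at the exit, and he lists rougher fields among the open questions. The same hypotheses are used in \cite{IKM}. (These two papers also allow sources and signed densities, which we do not consider.)

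The field which motivated the model satisfies none of these conditions. If $D$ is the geodesic distance to the exit, then $-\nabla D$ is not tangent to the walls, and its divergence is unbounded near the corners of obstacles. It also jumps across the ridges where two routes have the same length, and there its divergence is a singular measure.

We prove the $L^1$ contraction for every square integrable field of bounded variation in space. Even without congestion, this goes beyond the theories of DiPerna--Lions \cite{DL} and Ambrosio \cite{Amb}, which require an absolutely continuous divergence. For singular divergences, the chain rule for the linear equation was studied in \cite{ACM,ADM}. It was settled by Bianchini and Bonicatto \cite{BB} through a partition of space-time into characteristics, and uniqueness of nonnegative solutions is derived from their work in \cite{ABRV}. To handle the pressure we need more local information, namely that the chain rule involves at most two states at each point (Theorem \ref{chain}). Our proof of this fact is Eulerian and does not use \cite{BB}.

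Section \ref{s:model} describes the model and the scheme, and ends with the main theorem. Existence is proved in Section \ref{s:ex}, and uniqueness in Section \ref{s:uniq}. Section \ref{s:geo} treats the geodesic distance. Section \ref{s:ext} discusses sharpness and what remains open.

\section{The Eulerian model and its discrete formulation}\label{s:model}

\subsection{Eulerian model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz open set. The exit $\Go\subset\partial\Omega$ is closed and may be empty, and $\Gamma_w=\partial\Omega\setminus\Go$ is the wall. We denote by $K$ the set of finite positive measures
$$\mu=\rho\,dx+\rho_{out},\qquad 0\le\rho\le\mathbf 1_\Omega,\qquad \operatorname{supp}\rho_{out}\subset\Go .$$
The field $\UU\in L^2((0,T)\times\Omega)^d$ is always extended by $0$ outside $\Omega$.

Let $H^1_{out}$ be the closure in $H^1(\Omega)$ of the Lipschitz functions vanishing on $\Go$, or equivalently of $C^\infty_c(\R^d\setminus\Go)$. The pressures and the admissible velocities are
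\begin{gather*}
H^1_\rho=\{q\in H^1_{out}:\ q\ge0,\ q(1-\rho)=0\text{ a.e.}\},\\
C_\rho=\Big\{\mathbf v\in L^2(\Omega)^d:\ \int_\Omega\mathbf v\cdot\nabla q\le0\quad\forall q\in H^1_\rho\Big\}.
\end{gather*}
We exclude a completely full room with a negligible door: initial data always satisfy
\begin{equation}\label{nondeg}
\haus^{d-1}(\Go)>0\qquad\text{or}\qquad\int_\Omega\rho^0<|\Omega| .
\end{equation}
Poincar\'e's inequality then gives
\begin{equation}\label{poinc}
\|q\|_{L^2}\le C\|\nabla q\|_{L^2}\qquad\text{if }q\in H^1_\rho\text{ and }\textstyle\int\rho\le\int\rho^0 .
\end{equation}

\begin{definition}\label{def}
A solution is a narrowly continuous curve $\mu:[0,T]\to K$ such that $t\mapsto\rho_{out}(t)$ is nondecreasing, together with $p\in L^2(0,T;H^1_{out})$ such that $p(t)\in H^1_{\rho(t)}$ for a.e.\ $t$ and
\begin{equation}\label{pde}
\partial_t\mu+\nabla\cdot\big(\rho(\UU-\nabla p)\big)=0\qquad\text{in }\mathcal D'((0,T)\times\R^d).
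\end{equation}
\end{definition}

The monotonicity of $\rho_{out}$ means that nobody comes back through the door (see Remark \ref{auto}). Note that $\rho\nabla p=\nabla p$ in $\Omega$. The next lemma shows that this definition is equivalent to \eqref{model}. Its proof follows \cite{MRS,DM}.

\begin{lemma}\label{compl}
If $(\mu,p)$ is a solution, then for a.e.\ $t$
\begin{equation}\label{orth}
\int_\Omega(\UU-\nabla p)\cdot\nabla q=0\qquad\forall q\in H^1_{\rho(t)},
\end{equation}
and $\UU-\nabla p=P_{C_\rho}\UU$. Conversely, a narrowly continuous curve in $K$ with nondecreasing $\rho_{out}$ and $\partial_t\mu+\nabla\cdot(\rho P_{C_\rho}\UU)=0$ is a solution for some $p$.
\end{lemma}

\begin{proof}
By density, $\int q(\rho(s)-\rho(t))=\int_t^s\int_\Omega(\rho\UU-\nabla p)\cdot\nabla q$ for all $q\in H^1_{out}$. Let $t$ be a Lebesgue point of the $L^2$-valued map $\rho\UU-\nabla p$. If $q\in H^1_{\rho(t)}$, then $s\mapsto\int q\rho(s)$ is maximal at $t$, so its derivative vanishes there. This is \eqref{orth}.

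By \eqref{poinc}, $\nabla H^1_\rho$ is a closed convex cone, and $C_\rho$ is its polar. Both remaining claims follow from Moreau's orthogonal decomposition of $\UU$ along these two cones.
\end{proof}

\subsection{Gradient flow and splitting schemes}

We write $\UU=\VV-\nabla D$, where
\begin{equation}\label{data}
\VV\in L^2((0,T)\times\Omega)^d,\qquad D\text{ is Lipschitz on }\Ov,\qquad D\ge0,\qquad D=0\text{ on }\Go .
\end{equation}
For $\tau=T/n$, let $\VV_\tau$ be a bounded Borel field which vanishes outside $\Omega$ and equals $\VV^k(x)$ for $t\in\,](k-1)\tau,k\tau]$. We assume that $\VV_\tau\to\VV$ in $L^2$. Starting from $\mu^0\in K$, we choose
\begin{equation}\label{scheme}
\mu^k\in\operatorname*{argmin}_{\mu\in K}\Big\{\int D\,d\mu+\frac1{2\tau}W_2^2\big(\mu,(\mathrm{id}+\tau\VV^k)_\#\mu^{k-1}\big)\Big\}.
\end{equation}
The competitors are the measures of $K$ with the same mass as $\mu^0$. They form a compact convex set, so minimizers exist. We set $\mu_\tau(t)=\mu^k$ on $](k-1)\tau,k\tau]$.

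For $\VV_\tau=0$ this is the scheme of \cite{MRS}, and for $D=0$ it is the prediction-correction scheme of \cite{MRSV}. The distance $W_2$ is the Euclidean one, even when $\Omega$ is not convex.

\subsection{Statement of the main result}

Capacity always means $H^1$-capacity. Our regularity hypothesis is
\begin{equation}\tag{BV}\label{BV}
\UU\in L^1\big(0,T;BV_{loc}(\R^d\setminus\Sigma)\big)\quad\text{for some compact set $\Sigma$ of zero capacity.}
\end{equation}
Since $\Omega$ is Lipschitz, it holds with $\Sigma=\emptyset$ whenever $\UU\in L^1(0,T;BV(\Omega))$. This includes the setting of \cite{MRS}, where $D$ is $\lambda$-convex on $\R^d$, and the fields of \cite{Igb}.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain, let $\mu^0\in K$ satisfy \eqref{nondeg}, and let $\UU=\VV-\nabla D$ be as in \eqref{data}.

\noindent{\rm(i)} Every sequence $\tau\to0$ has a subsequence along which $\mu_\tau\to\mu$ in $W_2$, uniformly on $[0,T]$, and the discrete pressures of Lemma \ref{step} converge weakly in $L^2(0,T;H^1(\Omega))$ to some $p$. The pair $(\mu,p)$ is a solution with $\mu(0)=\mu^0$.

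\noindent{\rm(ii)} Under \eqref{BV}, any two solutions satisfy
\begin{equation}\label{contr}
\int_\Omega(\rho_1(t)-\rho_2(t))^+\le\int_\Omega(\rho_1(0)-\rho_2(0))^+\qquad\forall t\in[0,T].
\end{equation}
In particular the solution $(\mu,p)$ starting from $\mu^0$ is unique, and the whole family converges in {\rm(i)}, whichever minimizers are chosen.

\noindent{\rm(iii)} Let $\VV=0$ and let $D$ be the geodesic distance to $\Go\ne\emptyset$ in $\Ov$. Suppose there is a compact set $\Sigma\subset\partial\Omega$ with $\haus^{d-2}(\Sigma)<\infty$ such that $\partial\Omega\setminus\Sigma$ is of class $C^2$ and $\Go\setminus\Sigma$ is relatively open in $\partial\Omega$. Then \eqref{BV} holds.
\end{theorem}

For instance, (iii) applies to every Lipschitz polygonal building with finitely many obstacles and doors.

\section{Existence result in a Lipschitz domain}\label{s:ex}

\subsection{Technical lemmas}

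Let $\gamma^k$ be a transport plan between $\mu^k$ (variable $x$) and $\mu^{k-1}$ (variable $y$) which minimizes
$$c_k=\int|x-y-\tau\VV^k(y)|^2\,d\gamma^k .$$
Thus $c_k$ is the squared distance appearing in \eqref{scheme}. The first lemma adapts two arguments of \cite{MRS}.

\begin{lemma}\label{step}
{\rm(a)} We have $x=y$ for $\gamma^k$-a.e.\ $(x,y)$ with $y\in\Go$. In particular $\rho^k_{out}\ge\rho^{k-1}_{out}$.

\noindent{\rm(b)} There is a Lipschitz function $p^k\in H^1_{\rho^k}$ such that
\begin{equation}\label{EL}
x-y-\tau\VV^k(y)=-\tau(\nabla D+\nabla p^k)(x)\qquad\text{for $\gamma^k$-a.e.\ $(x,y)$ with }x\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
(a) Replace $(x,y)$ by $(y,y)$ whenever $y\in\Go$. The first marginal stays in $K$ and $\int D\,d\mu$ does not increase. The transport cost strictly decreases unless (a) holds.

(b) Let $\nu=(\mathrm{id}+\tau\VV^k)_\#\mu^{k-1}$, which has compact support, and put $\varphi^c(z)=\min_{x\in\Ov}\big(\frac12|x-z|^2-\varphi(x)\big)$. By Kantorovich duality, the functional in \eqref{scheme} is the maximum of
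$$G(\mu,\varphi)=\int\Big(D+\frac\varphi\tau\Big)d\mu+\frac1\tau\int\varphi^c\,d\nu$$
over the $L$-Lipschitz functions $\varphi$ on $\Ov$ which vanish at a fixed point, for $L$ large. These functions form a compact convex set, and $G$ is continuous, affine in $\mu$ and concave in $\varphi$. By the minimax theorem there is $\varphi$ such that $(\mu^k,\varphi)$ is a saddle point.

On the one hand, $\varphi$ is a Kantorovich potential from $\mu^k$ to $\nu$. Since $\mu^k$ is absolutely continuous in $\Omega$, this gives $\nabla\varphi(x)=x-y-\tau\VV^k(y)$ for $\gamma^k$-a.e.\ $(x,y)$ with $x\in\Omega$.

On the other hand, $\mu^k$ minimizes $\int F\,d\mu$, where $F=D+\varphi/\tau$. Let $l$ be the maximum of $F$ on $\operatorname{supp}\mu^k$. Then $F\ge l$ on $\Go$ and $\rho^k=1$ a.e.\ on $\{F<l\}$, since otherwise some mass could be moved to a lower value of $F$. Hence $p^k=(l-F)^+$ belongs to $H^1_{\rho^k}$, and $\nabla p^k=-\nabla F$ a.e.\ on $\{\rho^k>0\}$.
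\end{proof}

\begin{lemma}\label{apriori}
We have $\sum_kc_k+\sum_k\int|x-y|^2d\gamma^k\le C\tau$. The piecewise constant interpolation $p_\tau$ of the $p^k$ is bounded in $L^2(0,T;H^1(\Omega))$.
\end{lemma}

\begin{proof}
Comparing $\mu^k$ with $\mu^{k-1}$ in \eqref{scheme} gives
$$\frac{c_k}{2\tau}\le\int D\,d(\mu^{k-1}-\mu^k)+\frac\tau2\|\VV^k\|^2_{L^2},$$
and we sum over $k$. By \eqref{EL}, $\tau^2\int\rho^k|\nabla D+\nabla p^k|^2\le c_k$. We conclude with $\rho^k\nabla p^k=\nabla p^k$ and \eqref{poinc}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{s:proofex}

\subsubsection*{Step 1: compactness}
Lemma \ref{apriori} gives $W_2(\mu_\tau(t),\mu_\tau(s))\le C\sqrt{|t-s|+\tau}$. Along a subsequence, $\mu_\tau$ converges uniformly to a continuous curve $\mu$ in $K$, and $p_\tau\rightharpoonup p\ge0$ in $L^2(0,T;H^1_{out})$. Because of the density bound, $\rho_\tau(t)$ and $\rho_\tau(t-\tau)$ converge to $\rho(t)$ weakly-$*$ in $L^\infty(\Omega)$ for every $t>0$. Hence the exit parts converge too, and $\rho_{out}$ is nondecreasing.

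\subsubsection*{Step 2: the equation}
Let $e_k=\gamma^k(\Go\times\Omega)$. By Lemma \ref{step}(a), $e_k=\int(\rho^{k-1}-\rho^k)$, so $\sum e_k\le|\Omega|$. For $\phi\in C_c^\infty(\R^d)$, Taylor's formula shows that $\phi(x)-\phi(y)$ equals
$$\nabla\phi(x)\cdot(x-y-\tau\VV^k(y))+\tau\nabla\phi(y)\cdot\VV^k(y)+O\big(|x-y|^2+\tau^2|\VV^k(y)|^2\big).$$
We integrate against $\gamma^k$. In the first term we use \eqref{EL} if $x\in\Omega$, and Lemma \ref{step}(a) with the Cauchy--Schwarz inequality if $x\in\Go$. This gives
$$\int\phi\,d(\mu^k-\mu^{k-1})=\tau\int_\Omega(\rho^{k-1}\VV^k-\rho^k\nabla D-\nabla p^k)\cdot\nabla\phi+R_k,$$
with $|R_k|\le C\big(c_k+\tau^2\|\VV^k\|_{L^2}^2+\sqrt{c_ke_k}\big)$. Thus $\sum|R_k|\le C\sqrt\tau$, and \eqref{pde} follows in the limit.

\subsubsection*{Step 3: the constraint on the pressure}
The embedding of $L^2(\Omega)$ into $H^1(\Omega)'$ is compact. By Step 1 and dominated convergence, $\rho_\tau\to\rho$ strongly in $L^2(0,T;H^1(\Omega)')$. Therefore $\iint p(1-\rho)=\lim\iint p_\tau(1-\rho_\tau)=0$. \qed

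\section{Uniqueness for a field of bounded variation}\label{s:uniq}

\subsection{Lack of renormalization, and a chain rule with two states}

For $\UU=\operatorname{sign}x$ on the line, the function $\operatorname{sign}(x)\mathbf 1_{|x|<t}$ solves the linear continuity equation with zero initial datum. So we cannot argue on the difference $\rho_1-\rho_2$ alone, and we need a chain rule for the pair $(\rho_1,\rho_2)$.

In this subsection $I$ is an open interval, $O\subset\R^d$ is open, $Q=I\times O$, and $\UU$ is any field in $L^1(I;BV_{loc}(O))$. Its spatial derivative $\nabla\UU$ is seen as a measure on $Q$. We write
$$\LL h=\partial_th+\nabla\cdot(h\UU).$$
Let $X\subset\R^N$ be a closed ball and $w:Q\to X$ a Borel map. We assume that
\begin{equation}\label{dom}
|\nabla\UU|\le m,\qquad|\LL w|\le Cm
\end{equation}
for a locally finite measure of the form $m=dt\otimes m_t$. Thus $\nabla\UU=Mm$, where $M$ is a matrix field with $|M|\le1$.

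We extend $w$ by a constant outside $Q$. We fix a sequence $\eps_j\to0$ along which the maps $(t,x,y)\mapsto w(t,x+\eps_jy)$ generate a Young measure $\pi_{z,y}$, where $z=(t,x)$. This means that the $\pi_{z,y}$ are probabilities on $X$ and that, for every $a\in C(X)$,
$$a(w(t,x+\eps_jy))\rightharpoonup\pi_{z,y}(a)\qquad\text{weakly-$*$ in }L^\infty(m\otimes dy).$$
A \emph{kernel} is an even function $\theta\in C_c^\infty(\R^d)$ with $\theta\ge0$ and $\int\theta=1$. We put $\pi^\theta_z=\int\theta(y)\pi_{z,y}\,dy$.

\begin{theorem}\label{chain}
There are linear forms $\ell=\ell_z$ on $C^1(X)$, uniformly bounded in $z$, such that
$$\LL(a(w))=\ell_z(a)\,m\qquad\forall a\in C^1(X).$$
Let $s=1$ where $\ell(1)\ge0$, and $s=-1$ elsewhere. For $m$-a.e.\ $z$ there is a probability $\pi$, narrow limit of $\pi_z^{\theta_n}$ for some kernels $\theta_n$, such that one of the following holds.
\begin{itemize}
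\item[(A)] $\pi=\delta_\xi$ and $\ell(a)=\ell(1)a(\xi)+\beta\cdot\nabla a(\xi)$, for some $\xi\in X$ and $\beta\in\R^N$.
\item[(B)] $\ell$ is a linear combination of at most two Dirac masses, $\ell\ll\pi$, and $\pi(\{\xi\})\ge\frac12$ whenever $s\,\ell(\{\xi\})>0$.
\end{itemize}
Moreover $\pi\ge c\,|\ell(1)|\int_{B_1}\pi_{z,y}\,dy$, with $c=c(d)>0$.
\end{theorem}

The commutator estimate in Step 1 below is classical \cite{DL,Amb,ACM}. Adapting the kernel to $M$ is an idea of Bouchut \cite{Bou} and Ambrosio \cite{Amb}, and the averaging in Step 3 is due to Alberti (see \cite{DeL}). When $\operatorname{tr}M\ne0$, no kernel makes the commutator small. We only give it a sign, and Step 4 shows that a sign is enough.

\begin{proof}
\emph{Step 1: construction of $\ell$.} Let $h$ be bounded with $|\LL h|\le Cm$. For a kernel $\theta$, let $h_\eps=h*\theta_\eps$, where $\theta_\eps=\eps^{-d}\theta(\cdot/\eps)$ and the convolution is in space. Locally in $Q$, for small $\eps$,
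\begin{equation}\label{comm}
(\partial_t+\UU\cdot\nabla)h_\eps=(\LL h)*\theta_\eps+R_\eps h,
\end{equation}
where
$$R_\eps h(t,x)=\int h(t,x-\eps y)\,\frac{\UU(t,x)-\UU(t,x-\eps y)}{\eps}\cdot\nabla\theta(y)\,dy .$$
Since $m=dt\otimes m_t$, the function $h_\eps$ is locally $W^{1,1}$ in time with values in $C^1$.

For fixed $y$, the difference quotient above is the average over $\sigma\in(0,1)$ of the translates by $\sigma\eps y$ of the measure $(My)\,m$. Hence, for $0\le\phi\in C_c(Q)$,
$$\limsup_{\eps\to0}\int\phi\,|R_\eps h|\le C_\theta\|h\|_\infty\int\phi\,dm .$$
If $0\le h\le1$, we also get
\begin{equation}\label{oneside}
\limsup_{\eps\to0}\int\phi\,(\pm R_\eps h)^+\le\int\phi\,\Lambda(\pm M,\theta)\,dm,
\end{equation}
where $\Lambda(M,\theta)=\int(\nabla\theta(y)\cdot My)^+dy$. By \eqref{comm},
$$\LL(a(w_\eps))=\nabla a(w_\eps)\cdot\big((\LL w)*\theta_\eps+R_\eps w\big)+a(w_\eps)\,\nabla\cdot\UU .$$
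Letting $\eps\to0$, we find $|\LL(a(w))|\le C\|a\|_{C^1}m$. We define $\ell_z(a)$ as the density of this measure when $a$ is a polynomial with rational coefficients, and we extend $\ell_z$ by continuity. Note that $\ell(1)=\operatorname{tr}M$.

\emph{Step 2: a product rule.} Let $a,b\in C^1(X)$ take values in $[0,1]$, and let $f=a(w)$, $g=b(w)$. By Step 1 we may apply \eqref{comm} to $f$, so
$$\LL(f_\eps g)=f_\eps\,\LL g+g\,\big((\LL f)*\theta_\eps\big)+g\,R_\eps f .$$
Along $\eps_j$, we have $f_\eps\rightharpoonup\pi^\theta(a)$ and $g_\eps\rightharpoonup\pi^\theta(b)$ weakly-$*$ in $L^\infty(m)$. Since $\theta$ is even, the second term, tested against $\phi$, equals $\int\phi\,g_\eps\,d\LL f+o(1)$. With \eqref{oneside} we obtain, $m$-a.e.,
\begin{equation}\label{prod}
\pm\big(\ell(ab)-\pi^\theta(a)\ell(b)-\pi^\theta(b)\ell(a)\big)\le\Lambda(\pm M,\theta).
\end{equation}
By separability and continuity, the exceptional set can be chosen independently of $a$, $b$ and $\theta$. From now on $z$ is fixed outside this set.

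\emph{Step 3: choice of the kernels.} Let $M'=sM$, so that $\operatorname{tr}M'=|\ell(1)|$. Fix a kernel $\theta_0$ which is positive on $\overline B_3$, and define the kernels
$$\theta_n(y)=\frac1{Z_n}\int_0^n\theta_0(e^{\sigma M'}y)\,d\sigma,\qquad Z_n=\int_0^ne^{-\sigma\operatorname{tr}M'}d\sigma .$$
Then $Z_n\nabla\theta_n(y)\cdot M'y=\theta_0(e^{nM'}y)-\theta_0(y)$, and therefore
$$\Lambda(M',\theta_n)\le Z_n^{-1}e^{-n\operatorname{tr}M'}\le1/n .$$
Also $Z_n^{-1}\ge|\ell(1)|$ and $e^{\sigma M'}B_1\subset B_3$ for $\sigma\le1$, so $\theta_n\ge c|\ell(1)|$ on $B_1$.

Let $\pi$ be the limit of a subsequence of $\pi^{\theta_n}_z$. It satisfies the last assertion of the theorem. Put $\ell'=s\ell$. By \eqref{prod} and homogeneity,
\begin{equation}\label{pos}
\mathcal B(a,b):=\pi(a)\ell'(b)+\pi(b)\ell'(a)-\ell'(ab)\ge0\qquad\text{for all }a,b\ge0\text{ in }C^1(X).
\end{equation}

\emph{Step 4: consequences of \eqref{pos}.} We have $\mathcal B(a,1)=\ell'(1)\pi(a)$. We claim that
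\begin{equation}\label{Bbound}
|\mathcal B(a,b)|\le\ell'(1)\,\|b\|_\infty\,\pi(|a|)\qquad\forall a,b\in C^1(X).
\end{equation}
For $a\ge0$ this follows from $\mathcal B(a,\|b\|_\infty\pm b)\ge0$. A general $a$ is the difference of the two nonnegative functions $\frac12(\sqrt{a^2+\kappa^2}\pm a)$, and we let $\kappa\to0$.

Suppose $\pi=\delta_\xi$. Then \eqref{Bbound} gives $\ell(ab)=0$ whenever $a(\xi)=b(\xi)=0$. Taylor's formula yields (A) for polynomials, hence for all $a$.

Suppose now that $\pi$ is not a Dirac mass. For each $\xi\in X$ there is $b\in C^1(X)$ which vanishes near $\xi$ and has $\pi(b)=1$. If $a$ is supported where $b=0$, then $\ell'(a)=\mathcal B(a,b)-\pi(a)\ell'(b)$, so $|\ell'(a)|\le C\pi(|a|)$. A partition of unity extends this bound to all $a$. Thus $\ell'=\chi\,\pi$ with $\chi\in L^\infty(\pi)$, and \eqref{pos} extends to indicator functions of Borel sets.

Let $E\subset\{\chi>0\}$ with $\pi(E)>0$. Taking $a=b=\mathbf 1_E$ gives
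$$(2\pi(E)-1)\,\ell'(E)\ge0,$$
so $\pi(E)\ge\frac12$. Hence the restriction of $\pi$ to $\{\chi>0\}$ consists of at most two atoms, each of mass at least $\frac12$. If $E,E'\subset\{\chi<0\}$ were disjoint and of positive measure, we would have $\mathcal B(\mathbf 1_E,\mathbf 1_{E'})<0$. Hence the restriction of $\pi$ to $\{\chi<0\}$ consists of at most one atom. Finally, two atoms of the first kind exhaust the mass of $\pi$. This proves (B).
\end{proof}

\subsection{Technical lemmas on the pressure}

We now assume \eqref{BV} and take $O=\R^d\setminus\Sigma$ and $I=(-1,T)$. For $t<0$ we set $\UU=0$, $p=0$ and $\mu(t)=\mu(0)$, so that solutions satisfy \eqref{pde} in $I\times\R^d$. For $v\in H^1(\Omega)$ we define the distribution
$$\Lap v=\nabla\cdot(\mathbf 1_\Omega\nabla v)\qquad\text{on }\R^d,$$
which includes the boundary flux. We write $d_\partial$ for the distance to $\partial\Omega$.

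We use the following standard facts (see \cite{EG}). Sets of zero capacity are $\haus^{d-1}$-negligible, and derivatives of $BV$ functions do not charge $\haus^{d-1}$-negligible sets. A function $v\in H^1(\Omega)$ has a Lebesgue value $\tilde v(x)$, relative to $\Omega$, at every $x\in\Ov$ outside a set of zero capacity. If $v\in H^1_{out}$, then $\tilde v=0$ on $\Go$ up to such a set.

Finally, let $\mathbf F\in L^2$ vanish outside $\Omega$, and suppose that $\nabla\cdot\mathbf F$ is a measure in $O$. Testing with cut-off functions shows that this measure does not charge sets of zero capacity. By mollification,
\begin{equation}\label{ibp}
\int_\Omega\mathbf F\cdot\nabla\psi=-\int\tilde\psi\,d(\nabla\cdot\mathbf F)
\end{equation}
for every bounded $\psi\in H^1(\Omega)$ which vanishes near $\Sigma$.

Part (a) of the next lemma goes back to \cite{Igb} for Sobolev fields. Part (b) is a form of Kato's inequality \cite{BP}.

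\begin{lemma}\label{meas}
{\rm(a)} For a solution, $\Lap p(t)\ge-|\nabla\cdot\UU(t)|$ in $O$ for a.e.\ $t$.

\noindent{\rm(b)} If $v\in H^1(\Omega)$ and $\Lap v$ is a measure in $O$, then $\Lap v^+\ge-|\Lap v|$ in $O$. The measure $\Lap v^+$ is nonnegative on $\{\tilde v\le0\}$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(O)$ and $H_\kappa(r)=\min(r^+/\kappa,1)$. For $v\in H^1(\Omega)$, the function $\psi=\phi H_\kappa(v)$ satisfies $0\le\psi\le\phi$ and
$$\int_\Omega\nabla v\cdot\nabla\psi\ge\int_\Omega H_\kappa(v)\nabla v\cdot\nabla\phi\ \xrightarrow[\kappa\to0]{}\ -\langle\Lap v^+,\phi\rangle .$$
If $v=p(t)$, then $\psi\in H^1_{\rho(t)}$. By \eqref{orth} and \eqref{ibp}, the left-hand side equals $\int\UU\cdot\nabla\psi\le\int\phi\,d|\nabla\cdot\UU|$. This proves (a). In case (b), the left-hand side is at most $\int\phi\,d|\Lap v|$.

For the last claim, \eqref{ibp} gives
$$\int\phi\,(1-H_\kappa(\tilde v))\,d\Lap v^+\ge-\int_{\{0<v<\kappa\}}|\nabla v||\nabla\phi|,$$
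and we let $\kappa\to0$.
\end{proof}

If $\Lap v\ge-\lambda$ for a positive measure $\lambda$, then $\int\phi\,d|\Lap v|\le2\int\phi\,d\lambda-\int_\Omega\nabla v\cdot\nabla\phi$ for $\phi\ge0$. So the measures obtained from Lemma \ref{meas} below have local masses which are integrable in time, and they define measures on $Q$.

\begin{lemma}\label{trace}
Let $h$ be bounded and vanish outside $I\times\Omega$. If $\LL h$ is a measure in $Q$, then $|\LL h|\le C\|h\|_\infty|\nabla\UU|$ on $Q\cap(I\times\partial\Omega)$.
\end{lemma}

\begin{proof}
Let $\zeta_\eps=(1-d_\partial/\eps)^+$. For $\phi\in C^\infty_c(Q)$,
$$\int_{I\times\partial\Omega}\phi\,d\LL h=-\lim_{\eps\to0}\iint\phi\,h\,\UU\cdot\nabla\zeta_\eps .$$
If $d_\partial(x)<\eps$, a fixed proportion of $B_{2\eps}(x)$ lies outside $\Omega$, where $\UU=0$. Hence $|\UU(t,x)|\le C\int_{B_2}|\UU(t,x)-\UU(t,x+\eps y)|\,dy$. The limit is thus bounded by $C\|h\|_\infty\int|\phi|\,d|\nabla\UU|$.
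\end{proof}

The last lemma says that a pressure emits no mass at points where its positivity set has density zero.

\begin{lemma}\label{thin}
Let $0\le P\in L^2(I;H^1(\Omega))$ with $|\Lap P|\le Cm$ in $Q$, where $m=dt\otimes m_t$ is locally finite. Let
$$\eta_j(t,x)=\eps_j^{-d}\,\big|\{x'\in\Omega\cap B_{\eps_j}(x):P(t,x')>0\}\big| .$$
If $S\subset Q$ is a Borel set and $\mathbf 1_S\,\eta_j\to0$ in $L^1_{loc}(m)$, then $|\Lap P|(S)=0$.
\end{lemma}

\begin{proof}
Fix $t$ and a small ball $B_r(x)\Subset O$, and let $\eta=r^{-d}|\{P>0\}\cap\Omega\cap B_r(x)|$. We claim that
\begin{equation}\label{local}
\int_{\Omega\cap B_{cr}(x)}|\nabla P|\le C\,\eta^\gamma\,r\,|\Lap P|(B_r(x))\qquad\text{if }\eta\le\eta_0,
\end{equation}
where $c,\gamma,\eta_0,C>0$ depend only on $\Omega$.

If $x$ is close to $\partial\Omega$ at scale $r$, we flatten the boundary by a bi-Lipschitz map and reflect $P$ evenly. After rescaling, we are in all cases reduced to the following situation. We have $P\ge0$ and $\nabla\cdot(A\nabla P)=\lambda$ in $B_4$, with $A$ symmetric, bounded and uniformly elliptic. Moreover $P=0$ on at least half of $B_1$. We must bound $\int_{B_1}|\nabla P|$, and by homogeneity it suffices to treat $|\lambda|(B_4)\le1$.

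Let $G\in H^1_0(B_4)$ solve the same equation, and fix $1<\sigma<\frac d{d-1}$. Stampacchia's estimate \cite{Sta} gives $\|G\|_{W^{1,\sigma}}\le C$. The function $H=P-G$ is $A$-harmonic and $H^-\le|G|$. By the local maximum principle, $H\ge-C$ in $B_3$. Since $H=-G$ on half of $B_1$, we also have $\inf_{B_1}H\le C$. Harnack's inequality then gives $|H|\le C$ in $B_2$, and Caccioppoli's inequality gives $\|\nabla H\|_{L^2(B_1)}\le C$ (see \cite[Chapter 8]{GT}). Thus $\|\nabla P\|_{L^\sigma(B_1)}\le C$. As $\nabla P=0$ a.e.\ on $\{P=0\}$, H\"older's inequality proves \eqref{local} with $\gamma=1-1/\sigma$.

Let $\theta$ be a kernel supported in $B_1$. Then
$$|(\Lap P)*\theta_{cr}|(x)\le C\,\eta^\gamma\,r^{-d}\,|\Lap P|(B_r(x)).$$
This follows from \eqref{local} if $\eta\le\eta_0$, and it is trivial otherwise. Take $r=\eps_j/2$, so that $\eta\le2^d\eta_j(t,x')$ for all $x'\in B_r(x)$. For $0\le\phi\in C_c(Q)$, lower semicontinuity and Fubini's theorem give
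$$\int\phi\,d|\Lap P|\le C\liminf_j\int\phi\,\eta_j^\gamma\,d|\Lap P|\le C\int_{Q\setminus S}\phi\,d|\Lap P| .$$
Hence $|\Lap P|(S)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Let $(\mu_1,p_1)$ and $(\mu_2,p_2)$ be two solutions, and set
$$u=\rho_1-\rho_2,\qquad q=p_1-p_2,\qquad P=\min(p_1,p_2)=p_1-q^+ .$$
We shall prove that
\begin{equation}\label{kato}
\LL(u^+)\le\Lap q^+\qquad\text{in }Q.
\end{equation}
Note that $Q$ contains the walls and the exit, apart from $\Sigma$.

\subsubsection*{Step 1: setting up the chain rule}
By Lemma \ref{meas},
$$m=|\nabla\UU|+|\Lap p_1|+|\Lap p_2|+|\Lap q^+|$$
is a locally finite measure on $Q$ of the form $dt\otimes m_t$. The measures $m_t$ are carried by $\Ov$ and do not charge sets of zero capacity. So $\tilde p_1$ and $\tilde p_2$ are defined $m$-a.e., and they vanish $m$-a.e.\ on the exit. We denote by $[\lambda]$ the density of a measure $\lambda$ with respect to $m$.

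Equation \eqref{pde} reads
\begin{equation}\label{Lrho}
\LL\rho_i=\Lap p_i-\omega_i,
\end{equation}
where $\omega_i=\partial_t\rho_{i,out}$ is a positive measure on $I\times\Go$. By Lemma \ref{trace}, $|\LL\rho_i|\le Cm$ in all of $Q$.

Let $w=(\rho_1,\rho_2)$ in $\Omega$, and $w=\xi_*:=(-1,-1)$ outside. Since $\UU=0$ outside $\Omega$, we have $\LL\mathbf 1_{\Omega^c}=0$, and so $\LL w=(\LL\rho_1,\LL\rho_2)$. Thus Theorem \ref{chain} applies. The measures $\pi$ are carried by $[0,1]^2\cup\{\xi_*\}$. In case (B) we have $\ell(\{\xi_*\})=0$, again because $\LL\mathbf 1_{\Omega^c}=0$.

For $\xi=(\xi^1,\xi^2)$ we write $u(\xi)=\xi^1-\xi^2$. We apply the chain rule to $\sqrt{(u^\pm)^2+\kappa^2}-\kappa$ and let $\kappa\to0$. Dominated convergence gives $\LL(u^\pm)=\ell_\pm m$, where
$$\ell_\pm=\pm\mathbf 1_{\{\pm u(\xi)>0\}}\,\ell(u)\ \text{ in case (A)},\qquad\ell_\pm=\int u^\pm\,d\ell\ \text{ in case (B)}.$$

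\subsubsection*{Step 2: four relations}
All the statements below hold $m$-a.e. By \eqref{Lrho},
\begin{equation}\label{r1}
\ell_+-[\Lap q^+]=\ell_--[\Lap q^-]\qquad\text{if }x\notin\Go .
\end{equation}
By Lemma \ref{meas}(b),
\begin{equation}\label{r2}
[\Lap q^+]\ge0\ \text{ if }\tilde q\le0,\qquad[\Lap q^-]\ge0\ \text{ if }\tilde q\ge0 .
\end{equation}
If $\tilde p_2(t,x)>0$, the set $\{u(t)>0\}\subset\Omega\cap\{p_2(t)=0\}$ has density zero at $x$. Then $\pi_{z,y}$ does not charge the open set $\{u>0\}$, for a.e.\ $y$, and neither does $\pi$. The same argument applies to $p_1$, so
\begin{equation}\label{r3}
\ell_+=0\ \text{ if }\tilde p_2>0,\qquad\ell_-=0\ \text{ if }\tilde p_1>0 .
\end{equation}
Finally, let $S$ be the set of points $z$ such that $\pi_{z,y}(\{(1,1)\})=0$ for a.e.\ $y\in B_1$. We have $w=(1,1)$ wherever $P>0$, and $\{(1,1)\}$ is closed. Hence, for every Borel set $S'\subset S$ of finite measure,
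$$\limsup_j\int_{S'}\eta_j\,dm\le\int_{S'}\int_{B_1}\pi_{z,y}(\{(1,1)\})\,dy\,dm=0 .$$
Lemma \ref{thin} and the last assertion of Theorem \ref{chain} now give
\begin{equation}\label{r4}
[\Lap P]=0\qquad\text{if }\ell(1)\ne0\text{ and }\pi(\{(1,1)\})=0 .
\end{equation}

\subsubsection*{Step 3: proof of \eqref{kato}}
We must show that $\ell_+\le[\Lap q^+]$.

If $\tilde q>0$, then $\tilde p_1>0$, so $x\notin\Go$. By \eqref{r2} and \eqref{r3}, $\ell_-=0\le[\Lap q^-]$, and \eqref{r1} concludes.

Let now $\tilde q\le0$. By \eqref{r2} we may assume $\ell_+>0$. Then $\tilde p_2=0$ by \eqref{r3}, so $\tilde q=0$ and $[\Lap q^-]\ge0$. If $x\in\Omega$ and $\ell_-\le0$, then \eqref{r1} concludes again. Two cases remain.

\emph{Case 1: $x\in\Omega$, $\ell_+>0$ and $\ell_->0$.} This excludes (A). In (B) it forces $\ell=\alpha_1\delta_{\xi_1}+\alpha_2\delta_{\xi_2}$ with $u(\xi_1)>0>u(\xi_2)$ and $\alpha_1,\alpha_2>0$. Hence $s=1$ and $\pi=\frac12(\delta_{\xi_1}+\delta_{\xi_2})$.

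\emph{Case 2: $x\in\partial\Omega$ and $\ell_+>0$.} By Lemma \ref{trace} applied to $u^+$, we may discard a $|\nabla\UU|$-negligible set. So we may assume that $\partial\Omega$ has a tangent plane at $x$. Then $\pi_{z,y}=\delta_{\xi_*}$ for a.e.\ $y$ in a half-space. Since kernels are even, $\pi(\{\xi_*\})\ge\frac12$. Case (A) would give $\xi=\xi_*$ and $\ell_+=0$, so we are in case (B). As $\ell\ne0$ and $s\ell(1)\ge0$, there is a point $\xi_1\neq\xi_*$ with $s\ell(\{\xi_1\})>0$. Hence $\pi=\frac12(\delta_{\xi_*}+\delta_{\xi_1})$ and $\ell=\alpha_1\delta_{\xi_1}$. Since $\ell_+>0$, we get $\alpha_1>0$ and $u(\xi_1)>0$.

In both cases $\ell$ is a nonzero positive measure on $[0,1]^2$, and $\pi(\{(1,1)\})=0$. On $[0,1]^2$ we have $u^+\le\xi^1$. By \eqref{Lrho} and \eqref{r4},
$$\ell_+\le\int\xi^1\,d\ell=[\LL\rho_1]\le[\Lap p_1]=[\Lap q^+]+[\Lap P]=[\Lap q^+].$$
This proves \eqref{kato}.

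\subsubsection*{Step 4: conclusion}
Since $\Sigma$ has zero capacity, there are nonnegative $\chi_n\in C_c^\infty(O)$ with $\chi_n\to1$ in $H^1(\Omega)$. We test \eqref{kato} with $\phi(t)\chi_n(x)$, where $0\le\phi\in C^\infty_c(I)$. As $u^+\UU-\nabla q^+\in L^2$, we get $\frac d{dt}\int u^+\le0$ in $\mathcal D'(I)$. Since $u(t)=u(0)$ for $t<0$, this gives \eqref{contr} for a.e.\ $t$. It extends to every $t$, because $u$ is weakly continuous in time and $\int u^+$ is weakly lower semicontinuous.

If the initial data agree, then $\rho_1=\rho_2$. Lemma \ref{compl} gives $\nabla p_1=\nabla p_2$, hence $p_1=p_2$ by \eqref{nondeg}, and $\mu_1=\mu_2$ by \eqref{pde}. \qed

\begin{remark}\label{auto}
Some condition at the door is needed when $\UU$ points inward there (see the example in \cite{Igb}). If $\UU\in L^1(0,T;BV(\Omega))$ and $\UU\cdot\nn\ge0$ on $\Go$, with $\nn$ the outer normal, then the monotonicity of $\rho_{out}$ follows from the rest of Definition \ref{def}. Indeed, \eqref{orth} and Lemma \ref{meas} do not use it. Testing \eqref{pde} with $\phi\zeta_\eps$, as in Lemma \ref{trace}, gives $\partial_t\rho_{out}\ge\Lap p-(\UU\cdot\nn)^-\,dt\otimes\haus^{d-1}$ on the boundary. The right-hand side is nonnegative on the exit, by Lemma \ref{meas}(b).
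\end{remark}

\section{Illustration: a building with obstacles}\label{s:geo}

We prove Theorem \ref{main}(iii). Here $D(x)$ is the length of a shortest path in $\Ov$ from $x$ to $\Go$. Since $\Omega$ is a Lipschitz domain, $D$ satisfies \eqref{data}, and $|\nabla D|\le1$. The set $\Sigma$ has zero capacity because $\haus^{d-2}(\Sigma)<\infty$. It remains to show that $\nabla D\in BV(\Omega\cap B)$ for a small ball $B$ around each $x_0\in\Ov\setminus\Sigma$.

\emph{Interior points.} For $x\in\Omega$, choose a shortest path. It is a segment until its first boundary point $z$. Let $r(x)=|x-z|$ and let $z'$ be the midpoint of this segment. For $x'$ near $x$,
$$D(x')\le D(z')+|x'-z'|,$$
with equality at $x'=x$. So $D$ is touched from above at $x$ by a smooth function with Hessian at most $(2/r(x))\,\mathrm{Id}$. Consequently, on any open set where $2/r\le g$ with $g$ continuous, $D$ is locally semiconcave and $\nabla^2D\le g\,\mathrm{Id}$ as measures. Since $r\ge d_\partial$, we get $\nabla D\in BV_{loc}(\Omega)$.

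\emph{Points of the exit.} Near $x_0\in\Go\setminus\Sigma$ we have $D=d_\partial$, which is $C^2$ up to the boundary.

\emph{Points of the wall.} Let $x_0\in\Gamma_w\setminus\Sigma$. Choose $R$ such that $\overline B_{2R}(x_0)$ does not meet $\Sigma\cup\Go$, and let $x\in\Omega\cap B_R(x_0)$. If $z\notin B_{2R}(x_0)$, then $r(x)\ge R$.

Otherwise the path continues beyond $z$, and we claim that its direction $e=(z-x)/r(x)$ is tangent to the wall at $z$. Suppose that $e\cdot\nn(z)>0$. The point $z_h$ reached at length $h$ after $z$ satisfies $|z_h-z|\le h$ and $(z_h-z)\cdot\nn(z)\le o(h)$. Hence $|z_h-(z-he)|\le(2-c)h$ for some $c>0$ and all small $h$. But these two points are at geodesic distance $2h$, and the ratio of the geodesic and Euclidean distances tends to $1$ near $z$. This contradiction proves the claim. Since the wall is $C^2$, it follows that $d_\partial(x)\le Cr(x)^2$.

In both cases $2/r\le Cd_\partial^{-1/2}$. So $\lambda=Cd_\partial^{-1/2}\,\mathrm{Id}-\nabla^2D$ is a positive semidefinite measure in $\Omega\cap B_R(x_0)$. Let $0\le\phi\in C_c^\infty(B_R(x_0))$ and $\chi_\eps=\min\big(1,(d_\partial/\eps-1)^+\big)$. Then
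$$\int_\Omega\phi\chi_\eps\,d(\operatorname{tr}\lambda)\le C\int_\Omega d_\partial^{-1/2}+\int_\Omega|\nabla(\phi\chi_\eps)|\le C,$$
uniformly in $\eps$. Hence $\lambda$, and therefore $\nabla^2D$, has finite mass in $\Omega\cap B_{R/2}(x_0)$. \qed

\section{Sharpness, extensions}\label{s:ext}

The space $BV$ is the threshold for uniqueness in the Sobolev scale. Depauw \cite{Dep} constructed a bounded, divergence-free field in the plane whose local total variation at time $t$ is $O(1/t)$. By interpolation it belongs to $L^1(0,1;W^{s,1}_{loc})$ for every $s<1$. Its continuity equation has two distinct solutions with values in $[0,1]$ and the same initial datum. Using the superposition principle, keep in each of them only the trajectories which start in a large ball. Since the speed is bounded, we get two distinct compactly supported solutions with the same datum. In a larger ball $\Omega$, both satisfy Definition \ref{def} with $p=0$.

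Stability with respect to the field follows from uniqueness. Suppose that $\UU_n\to\UU$ in $L^2$, and that $\UU$ satisfies \eqref{BV}. Let $(\mu_n,p_n)$ be any solutions for $\UU_n$ starting from $\mu^0$. By \eqref{orth}, both $\nabla p_n$ and $\UU_n-\nabla p_n$ are bounded in $L^2$. Steps 1 and 3 of Section \ref{s:proofex} then apply, and $\mu_n$ converges uniformly in $W_2$ to the solution for $\UU$.

Theorem \ref{chain} also gives a short proof of the renormalization theorem of Bianchini and Bonicatto \cite{BB} for nearly incompressible $BV$ fields. Suppose $\LL\rho=\LL(\rho v)=0$, with $\rho$, $1/\rho$ and $v$ bounded and $\rho>0$. Take $w=(\rho,\rho v)$, and $a(\xi)=\xi^1b(\xi^2/\xi^1)$ near the closure of the range of $w$, with $b\in C^1(\R)$. The form $\ell$ vanishes on linear functions. Since $a$ is $1$-homogeneous, this implies $\ell(a)=0$ in both cases (A) and (B). Hence $\LL(\rho\,b(v))=0$.

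One case is not settled here. For the geodesic distance in a domain which is merely Lipschitz, or with an arbitrary closed exit, Theorem \ref{main}(i) gives a solution. However $\nabla D$ need not have bounded variation up to the boundary, and we do not prove uniqueness in that generality.

\end{document}
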